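\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\im}{\operatorname{im}}

\title{A short proof of the categorification of the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jasso-Hernandez and Rong categorified the Tutte polynomial by a bigraded
chain complex. We reprove their theorem, in its general form, by exhibiting
this complex as a quotient of one whose differential is exterior
multiplication by the sum of the edges. The argument extends a description
of the chromatic complex due to Baranovsky and Sazdanovi\'c.
\end{abstract}

\section{Introduction}\label{sec1}

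Khovanov \cite{K00} realized the Jones polynomial as the graded Euler
characteristic of a complex built on a cube of states. Helme-Guizon and Rong
\cite{HR04,HR05} carried the method over to the chromatic polynomial, and
Jasso-Hernandez and Rong \cite{JR} to the Tutte polynomial. The main theorem
of \cite{JR} says that their construction gives a chain complex, that this
complex is an invariant of the graph, and that its graded Euler
characteristic is a form of the Tutte polynomial.

The Euler characteristic is a direct count. The other two assertions are
proved in \cite{JR} in three steps. First, each square of the cube is shown to
commute, by sorting pairs of edges into seven configurations. Second, a parity
argument shows that the signs around a square cancel. Third, a change in the
ordering of the edges is factored into adjacent transpositions, each treated as
in \cite{HR04}. Later accounts of such constructions keep this outline. The
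frameworks of Everitt and Turner \cite{ET} and of Chandler \cite{C} start from
a functor on a poset, so commutativity is an input, and independence of the
signs is a separate theorem in \cite{C}. Dancso and Licata \cite{DL} follow the
same three steps for their odd analogue of the complex for hyperplane
arrangements.

Here we replace all three steps by one identity, whose verification involves
only one edge at a time. We write down a surjection $\pi$ onto the chain groups
such that
\[ d\pi=\pi\omega , \]
where $\omega$ is exterior multiplication by the sum of the edges. Since
$\omega$ has square zero and involves no ordering, $d$ has square zero and
does not depend on the ordering, up to isomorphism. No square of the cube is
examined, and no result of the papers above is used.

The closest earlier work is that of Baranovsky and Sazdanovi\'c
\cite[Section 1]{BS}. Following Bendersky and Gitler \cite{BG}, they present
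the \emph{chromatic} complex of an algebra $A$ as a quotient of
$\Lambda\otimes A^{\otimes V}$ with differential $\omega$, where $V$ is the
vertex set and $\Lambda$ is the exterior algebra on the edges. We take this
idea from them. Sto\v{s}i\'c \cite{S} also describes the modules of all states
as quotients of a single ring. These descriptions rest on the fact that every
state is reached from the empty state by surjective maps. This fails for the
Tutte complex, which gains a tensor factor whenever a cycle is closed, through
a map that in general is neither injective nor surjective. Our contribution is
to get around this by using, for each $k$, the ideal of $\Lambda$ spanned by
the states with at least $k$ independent cycles.

Section \ref{sec2} fixes notation. Section \ref{sec3} contains the
construction, the theorem and its proof. Two examples follow in Section
\ref{sec4}.

\section{The Tutte polynomial}\label{sec2}

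Throughout, $G$ is a finite graph with vertex set $V$ and edge set $E$, and
$n=|E|$. Loops and multiple edges are allowed. A \emph{state} is a subset
$s\subseteq E$, and $[G:s]$ is the spanning subgraph with edge set $s$. Let
$b_0(s)$ be its number of components and $b_1(s)=|s|-|V|+b_0(s)$ its first
Betti number. We write $s+e$ for $s\cup\{e\}$ when $e\notin s$. If the ends of
$e$ lie in one component of $[G:s]$, we say that $e$ \emph{closes a cycle};
then $b_1(s+e)=b_1(s)+1$. Otherwise $e$ \emph{merges} two components, and
$b_1(s+e)=b_1(s)$.

The Tutte polynomial and the form of it used in \cite{JR} are
\begin{align*}
T(G;x,y)&=\sum_{s\subseteq E}(x-1)^{b_0(s)-b_0(E)}(y-1)^{b_1(s)},\\
\widehat T(G;x,y)&=\sum_{s\subseteq E}(-1)^{|s|}(1+x)^{b_0(s)}(1+y)^{b_1(s)}.
\end{align*}
Since $|s|=|V|-b_0(s)+b_1(s)$, they are related by
\[ \widehat T(G;x,y)=(-1)^{|V|-b_0(E)}(1+x)^{b_0(E)}\,T(G;-x,-y). \]
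For the same reason, states with equal Betti numbers contribute to
$\widehat T$ with equal signs. So when $\widehat T$ is expanded in $1+x$ and
$1+y$ nothing cancels, and the largest and smallest exponents of $1+x$ are
$|V|$ and $b_0(E)$. Thus $\widehat T$ determines $T$, as was observed in
\cite{JR}.

\section{The chain complex}\label{sec3}

\subsection{Algebra background}

Tensor products are taken over $\Z$. A bigraded $\Z$--module
$M=\bigoplus M_{i,j}$ has graded dimension
$q\dim M=\sum x^iy^j\dim_\Q(M_{i,j}\otimes\Q)$. On modules for which this is a
power series with finite coefficients, $q\dim$ is additive in short exact
sequences and multiplicative under tensor products.

We fix the following data, as in \cite[Section 4]{JR}:
\begin{itemize}
\item a commutative bigraded ring $A$ and a bigraded $\Z$--module $B$, whose
graded dimensions are such power series;
\item arbitrary degree preserving homomorphisms
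$f_k\colon B^{\otimes k}\to B^{\otimes(k+1)}$ for $k\ge0$, where
$B^{\otimes0}=\Z$.
\end{itemize}
Neither $A$ nor $B$ need be free, and $A$ need not have an identity. Let $f$ be
the endomorphism of $\bigoplus_k B^{\otimes k}$ that equals $f_k$ on
$B^{\otimes k}$.

The \emph{standard data}, used in \cite[Section 3]{JR}, are $A=\Z[x]/(x^2)$,
$B=\Z[y]/(y^2)$ and $f_k(b)=b\otimes1$, with $\deg x=(1,0)$ and $\deg y=(0,1)$.

\subsection{The construction}

We recall the definition from \cite{JR}. For a state $s$, let $A^s$ be the
tensor product of copies of $A$ indexed by the components of $[G:s]$. Put
\[ C^s=A^s\otimes B^{\otimes b_1(s)},\qquad
   C^i(G)=\bigoplus_{|s|=i}C^s,\qquad C(G)=\bigoplus_i C^i(G). \]
The copies of $B$ are not attached to particular cycles. For $e\notin s$, the
per-edge map $d_{s,e}\colon C^s\to C^{s+e}$ is $\mathrm{id}\otimes f$ if $e$
closes a cycle. If $e$ merges two components, $d_{s,e}$ multiplies their two
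factors of $A$ and leaves all other factors alone.

Now order $E$. Let $\epsilon(s,e)=(-1)^m$, where $m$ is the number of edges of
$s$ that precede $e$, and set
\[ d(c)=\sum_{e\notin s}\epsilon(s,e)\,d_{s,e}(c)\qquad(c\in C^s). \]

\begin{theorem}[Jasso-Hernandez and Rong {\cite[Theorems 3.1 and 4.1]{JR}}]
\label{main}\leavevmode
\begin{itemize}
\item[\rm(a)] The map $d$ preserves the bigrading and $d\circ d=0$. Thus
$0\to C^0(G)\to\cdots\to C^n(G)\to0$ is a chain complex of bigraded modules.
\item[\rm(b)] Any two orderings of $E$ give isomorphic bigraded complexes.
Hence the isomorphism class of $C(G)$ and the cohomology groups $H^i(G)$ are
invariants of $G$.
\item[\rm(c)] The graded Euler characteristic is
\[ \sum_i(-1)^i q\dim H^i(G)=\sum_i(-1)^i q\dim C^i(G)
   =\widehat T(G;\,q\dim A-1,\,q\dim B-1). \]
For the standard data it equals $\widehat T(G;x,y)$.
\end{itemize}
\end{theorem}

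\subsection{The proof}

The idea is to name the elements of $C(G)$ by labels that do not change when an
edge is added. We put elements of $A$ on the vertices instead of the
components, and we keep an element of $B^{\otimes k}$ instead of its images
under $f$.

Let $\Lambda$ be the exterior algebra over $\Z$ on the set $E$, and let
$\omega=\sum_{e\in E}e$. Like every element of degree one, $\omega$ has square
zero. Let $\lambda_s$ be the product of the edges of $s$ in increasing order.
These monomials form a basis of $\Lambda$, in which
\begin{equation}\label{omega}
\omega\lambda_s=\sum_{e\notin s}\epsilon(s,e)\,\lambda_{s+e}.
\end{equation}
Let $J_k$ be the span of the $\lambda_s$ with $b_1(s)\ge k$. It is an ideal,
because adding an edge never lowers $b_1$. So $\omega$ acts, by left
multiplication on the first factor, on
\[ K=\bigoplus_{k\ge0}J_k\otimes A^{\otimes V}\otimes B^{\otimes k}. \]
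Neither $K$ nor this action depends on the ordering of $E$.

Let $\mu_s\colon A^{\otimes V}\to A^s$ be the map that assigns to each
component of $[G:s]$ the product of the labels of its vertices. Define
$\pi\colon K\to C(G)$ on the $k$th summand by
\[ \pi(\lambda_s\otimes a\otimes b)=\mu_s(a)\otimes f^{\,b_1(s)-k}(b)\in C^s. \]

\begin{lemma}\label{key}
We have $d\pi=\pi\omega$. If $A$ has an identity, then $\pi$ is onto.
\end{lemma}

\begin{proof}
By \eqref{omega} and the definition of $d$, the first claim follows from
\[ d_{s,e}\bigl(\mu_s(a)\otimes f^{\,b_1(s)-k}(b)\bigr)
   =\mu_{s+e}(a)\otimes f^{\,b_1(s+e)-k}(b). \]
This holds if $e$ closes a cycle, since then $\mu_{s+e}=\mu_s$ and the exponent
goes up by one. It holds if $e$ merges two components, since then the exponent
is unchanged, and the product of the labels on the new component is the product
of the products on the two old ones.

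If $A$ has an identity, then $\mu_s$ is onto: put the desired element on one
vertex of each component and $1$ on the other vertices. Taking $k=b_1(s)$, we
see that the image of $\pi$ contains $C^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a) and (b), suppose first that $A$ has an identity.

(a) The multiplication of $A$ and the map $f$ preserve degrees, so $d$ does. By
Lemma \ref{key}, $dd\pi=\pi\omega^2=0$ and $\pi$ is onto. Hence $dd=0$.

(b) Use primes for a second ordering. Then $\lambda'_s=\sigma_s\lambda_s$ with
$\sigma_s=\pm1$. Let $\sigma$ be the degree preserving automorphism of the
module $C(G)$ that multiplies each $C^s$ by $\sigma_s$. Then $\pi'=\sigma\pi$,
so
\[ d'\sigma\pi=d'\pi'=\pi'\omega=\sigma\pi\omega=\sigma d\pi . \]
Hence $d'\sigma=\sigma d$, and $\sigma$ is the required isomorphism. Invariance
follows, since an isomorphism of graphs identifies the complexes built from
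corresponding orderings.

If $A$ has no identity, adjoin one in degree $(0,0)$ to get $A^+=\Z\oplus A$.
As $A$ is an additive direct summand of $A^+$, the chain groups for $A$ embed in
those for $A^+$, compatibly with $d$, $d'$ and $\sigma$. The identities $dd=0$
and $d'\sigma=\sigma d$ restrict to them.

(c) Write $d^i$ for the restriction of $d$ to $C^i(G)$. By additivity,
\[ q\dim C^i(G)=q\dim H^i(G)+q\dim\im d^{i-1}+q\dim\im d^{i}, \]
and the images cancel in the alternating sum. This is the first equality. The
second follows from $q\dim C^s=(q\dim A)^{b_0(s)}(q\dim B)^{b_1(s)}$. For the
standard data, $q\dim A=1+x$ and $q\dim B=1+y$.
\end{proof}

\begin{remark}
(a) The count in part (c) is the usual one, and is the same as in \cite{JR}.

(b) Suppose that $A$ has an identity, $B=\Z$ and every $f_k$ is the identity
map. Then $C(G)$ is the chromatic complex of \cite{HR05}. In this case the
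summand $k=0$ of $K$, which is $\Lambda\otimes A^{\otimes V}$, already maps onto
$C(G)$, and we recover the quotient map of \cite{BS}.

(c) The proofs of parts (a) and (b) never use that $B^{\otimes k}$ is a tensor
power. They apply to any sequence $B_0\to B_1\to\cdots$ of bigraded modules and
degree preserving maps.
\end{remark}

\section{Examples}\label{sec4}

Both graphs below appear in \cite{JR}. We use them to illustrate the map $\pi$.

\begin{exa}
Let $G$ have one vertex and one loop $e$, and take the standard data. The
complex is $A\to A\otimes B$, $a\mapsto a\otimes1$. Here $J_0=\Z1\oplus\Z e$ and
$J_1=\Z e$. The image of the summand $k=0$ is the acyclic subcomplex
$A\to A\otimes1$. The generators $1\otimes y$ and $x\otimes y$ of $H^1(G)$ are
reached only from the summand $k=1$. This shows why the ideals $J_k$ are needed.
The graded Euler characteristic is $-y-xy=\widehat T(G;x,y)$.
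\end{exa}

\begin{exa}
Let $G$ have vertices $u,v$, parallel edges $e_1,e_2$ joining them, and a loop
$e_3$. Take any data $A,B,f_k$. Fix $a=a_u\otimes a_v$, and write
$[\lambda]=\pi(\lambda\otimes a\otimes1)$ with $1\in B^{\otimes0}$. The values
on the basis of $\Lambda$, each lying in the summand of its own state, are
\[
\begin{array}{c|ccccc}
\lambda & 1 & e_1,\ e_2 & e_3 & e_1e_2,\ e_1e_3,\ e_2e_3 & e_1e_2e_3\\ \hline
{[\lambda]} & a & a_ua_v & a\otimes f_0(1) & a_ua_v\otimes f_0(1)
 & a_ua_v\otimes f_1f_0(1).
\end{array}
\]
Lemma \ref{key} says that $d[\lambda]=[\omega\lambda]$. Thus
$d[1]=[e_1]+[e_2]+[e_3]$ and
\[ d[e_1]=-[e_1e_2]-[e_1e_3],\qquad d[e_2]=[e_1e_2]-[e_2e_3],\qquad
   d[e_3]=[e_1e_3]+[e_2e_3]. \]
These three expressions add up to zero. In this notation the computation is the
same for every graph with three edges, which is why no configurations of edges
had to be distinguished.
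\end{exa}

\end{document}
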